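\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\numberwithin{equation}{section}

\title[Pluricanonical embeddings of threefolds]{On pluricanonical embeddings of threefolds of general type in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

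\begin{abstract}
We prove that there is a universal integer $m_0$ such that, for every $3$-fold of general type and every $m\geq m_0$, the $m$-canonical system is very ample on the canonical model outside a subset of codimension at least $2$. The codimension is optimal. Moreover, points of large index and finitely many rational curves are the only obstructions to Bombieri's embedding theorem in dimension $3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the canonical model of a smooth projective variety of general type. Some pluricanonical map $\Phi_{|mK_X|}$ embeds $X$, and we would like to know how much of $X$ is already embedded when $m$ depends only on the dimension. For surfaces the answer is all of it: by Bombieri \cite{Bom73}, $|mK_X|$ is very ample for $m\geq 5$.

In higher dimensions the known analogues concern the generic point. Hacon--M\textsuperscript{c}Kernan \cite{HM06}, Takayama \cite{Tak06}, and Tsuji \cite{Tsu07} proved that $\Phi_{|mK_X|}$ is birational for a bounded $m$. For $3$-folds, $m\geq 57$ suffices by Chen--Chen \cite{CC15} and Chen \cite{Chen18}, and Bie, Du, and Yu \cite{BDY26} recently obtained the sharp bound $K_X^3\geq \frac1{420}$. Much smaller $m$ can be used when the volume is large, see Todorov \cite{Tod07} and Chen--Liu \cite{CL24}. In this direction, Jiang and Liu \cite{JL25} showed that the bicanonical image of a $3$-fold of volume greater than $12^6$ has dimension at least $2$.

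None of these results prevents $|mK_X|$ from having a fixed surface or from contracting a surface. Xu asked when a bounded $m$ makes $|mK_X|$ both birational and free of fixed components. Liu and Xie \cite{LXie23} proved that such an $m$ exists for $\frac12$-lc surfaces with nef and big canonical divisor, and that it does not exist for $\frac13$-lc surfaces with ample canonical divisor. So the question cannot be settled by arguments that work for all $\epsilon$-lc varieties. Since canonical models of bounded volume form a bounded family, it is a question about large volumes.

Our main result answers it for canonical models of $3$-folds, in a stronger form.

\begin{theorem}\label{main}
There exist a real number $\epsilon_0>0$ and a positive integer $m_0$ with the following property. If $X$ is the canonical model of a $3$-fold of general type, then its smooth locus contains an open subset $U$ with $\dim (X\setminus U)\leq 1$ such that
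\begin{enumerate}
\item the Seshadri constant $\epsilon(K_X;x)$ is at least $\epsilon_0$ for every $x\in U$;
\item $|mK_X|$ is very ample on $U$ for every $m\geq m_0$.
\end{enumerate}
In particular, $K_X^2\cdot D\geq\epsilon_0^2$ for every prime divisor $D\subset X$, and for $m\geq m_0$ the system $|mK_X|$ has no fixed component and contracts no divisor.
\end{theorem}

The codimension cannot be improved: for every $m$, the system $|mK_X|$ can have a base curve meeting the smooth locus (Example~\ref{example}). We can nevertheless describe all the remaining obstructions.

\begin{theorem}\label{main2}
There exists a positive integer $m_1$ with the following property. If $X$ is the canonical model of a $3$-fold of general type, then there is a finite union $\Sigma\subset X$ of rational curves, each passing through a non-Gorenstein point, such that for all integers $r\geq 1$ and $m\geq m_1$, the system $|mrK_X|$ is very ample on
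\[U_r=\{x\in X\setminus\Sigma\mid rK_X\text{ is Cartier at }x\}.\]
\end{theorem}

Let us describe the difficulty and the way around it. The method of non-klt centers used in the works above needs lower bounds for the degrees of the centers. Through a very general point these centers are of general type, and subadjunction gives the bounds. An arbitrary prime divisor $D$ may be a non-normal rational surface passing through points of huge index, and then subadjunction gives nothing.

We therefore change the model. By the gap theorem of Jiang \cite{Jia21}, in the sharp form of Liu--Xiao \cite{LX21}, the divisor $D$ survives a minimal model program for $K+\frac1{14}D$ on a resolution. The resulting pair is terminal, and we deduce that $D$ now has bounded multiplicity at every point, whatever the index. It need not be log canonical, so Birkar's theorem on polarized varieties \cite{Bir23} does not apply. The main new ingredient is an analogue of that theorem for surfaces of bounded multiplicity (Theorem~\ref{surface}). The positivity obtained in this way is carried back to $X$ by a Jacobian of pluricanonical forms.

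As a by-product, we obtain a partial result in all dimensions.

\begin{theorem}\label{main3}
For every $n\geq 2$ there is an integer $m(n)$ with the following property. Every $n$-dimensional canonical model $X$ has a dense open subset $U$ such that $|mK_X|$ is very ample on $U$ for all $m\geq m(n)$ and every divisorial component of $X\setminus U$ is uniruled.
\end{theorem}

We do not compute the constants. We also leave open the case of uniruled divisors in dimension at least $4$, and Xu's question for those divisors on a minimal $3$-fold which are contracted on the canonical model.

\section{Preliminaries}

The ground field is $\bC$. For singularities and the minimal model program we follow \cite{KM98, BCHM}.

\subsection{Conventions}
A \emph{canonical model} is a normal projective variety $X$ with canonical singularities and $K_X$ ample. Discrepancies are denoted by $a(E,X,\Delta)$. We write $A\geq_\bQ B$ if $A-B$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor.

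Let $N$ be a Weil divisor on $X$ which is Cartier on an open subset $U$. We say that $|N|$ is \emph{very ample on $U$} if $H^0(X,N)\to H^0(\xi,N|_\xi)$ is surjective for every subscheme $\xi\subset U$ of length at most $2$.

The \emph{Seshadri constant} of $K_X$ at a smooth point $x$ is
\[\epsilon(K_X;x)=\inf_{C\ni x}\frac{K_X\cdot C}{\mult_xC},\]
where $C$ runs over irreducible curves. Every $k$-dimensional subvariety $Z$ through $x$ satisfies $K_X^k\cdot Z\geq\epsilon(K_X;x)^k$, see \cite[\S 5.1]{Laz04}.

\subsection{Known results}
We will use the following theorems.

\begin{theorem}[\cite{HM06, Tak06, Tsu07, Chen18}]\label{HMT}
For every $n$ there is a positive integer $\rho_n$ such that $\Phi_{|\rho_nK_X|}$ is birational for every $n$-dimensional canonical model $X$. We may and will take $\rho_3=57$.
\end{theorem}

\begin{theorem}[\cite{Jia21, LX21}]\label{gap}
A normal quasi-projective $\bQ$-Gorenstein $3$-fold all of whose discrepancies are greater than $-\frac1{13}$ is canonical.
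\end{theorem}

\begin{theorem}[{\cite[Proposition~4]{Mas99}, \cite[Lemma~2.5]{Chen14}}]\label{masek}
Let $N$ be a nef $\bQ$-divisor on a smooth projective surface $T$. If $N^2>8$ and $N\cdot C\geq4$ for every curve $C$ through a very general point, then $|K_T+\lceil N\rceil|$ defines a birational map.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Bir23}}]\label{birkar}
Fix $d$ and $\epsilon,\delta>0$. There is a positive integer $m$ with the following property. Let $T$ be a projective $\epsilon$-lc variety of dimension $d$ and $N$ a nef and big $\bQ$-divisor with $N-K_T$ pseudo-effective. If $N$ is the sum of a pseudo-effective integral divisor and an effective divisor whose non-zero coefficients are at least $\delta$, then $|\lfloor mN\rfloor|$ defines a birational map.
\end{theorem}

\begin{theorem}[{\cite{AS95}, \cite[Theorems~6.4 and~6.5]{Kol97}}]\label{AS}
Let $X$ be a projective klt $3$-fold, $N$ an ample $\bQ$-divisor, and $x,y$ closed points, possibly equal. Suppose that $N^k\cdot Z>12^k$ for every subvariety $Z$ of dimension $k>0$ containing $x$ or $y$. Then, after possibly switching $x$ and $y$, there is an effective $\bQ$-Cartier $\bQ$-divisor $\Delta\equiv N$ such that the non-klt locus of $(X,\Delta)$ contains $y$ and has $x$ as an isolated point.
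\end{theorem}

We also need Nadel vanishing for Weil divisors, see \cite[\S 2.4]{JL25}.

\begin{lemma}\label{nadel}
Let $(X,\Delta)$ be a projective pair and $N$ a $\bQ$-Cartier Weil divisor with $N-K_X-\Delta$ ample. There is a subsheaf $\mathcal F\subset\OO_X(N)$ with $H^1(X,\mathcal F)=0$ which equals $\OO_X(N)\otimes\mathcal J(X,\Delta)$ wherever $N$ is Cartier.
\end{lemma}

\subsection{Seshadri constants and the Jacobian divisor}
The first lemma is standard.

\begin{lemma}\label{veryample}
Let $X$ be an $n$-dimensional canonical model and $U$ an open subset of its smooth locus on which $\epsilon(K_X;x)\geq\epsilon$. If $(m-1)\epsilon>2n$, then $|mK_X|$ is very ample on $U$.
\end{lemma}

\begin{proof}
Take a log resolution $p\colon W\to X$ which is an isomorphism over $U$, and put $N=(m-1)p^*K_X$. Let $E_x,E_y$ be the exceptional divisors of the blow-ups at distinct points $x,y\in U$. On these blow-ups, $N-nE_x-nE_y$ and $N-(n+1)E_x$ are nef and big. By Kawamata--Viehweg vanishing, the space $H^0(W,K_W+\lceil N\rceil)\subset H^0(X,mK_X)$ separates $x,y$ and generates $1$-jets at $x$.
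\end{proof}

The second lemma reduces our problem to a statement on finitely many divisors.

\begin{lemma}\label{jacobian}
Let $X$ be an $n$-dimensional canonical model and put $l=(n+1)\rho_n+1$. There is a divisor $G\in|lK_X|$ with the following properties.
\begin{enumerate}
\item $\epsilon(K_X;x)\geq 1/l$ at every smooth point $x\notin\Supp G$.
\item Let $D$ be a component of $G$. Suppose that on some resolution $T\to D$ there is a base point free divisor $M$ with $\Phi_{|M|}$ birational and $cK_X|_T\geq_\bQ M$. Then $\epsilon(K_X;x)\geq1/\max\{l,c\}$ for all $x$ in a dense open subset of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{HMT} there are $s_0,\dots,s_n\in H^0(X,\rho_nK_X)$ such that the functions $s_i/s_0$ with $i\geq1$ are algebraically independent. Let $G$ be the divisor of
\[s_0^{n+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0).\]
On the smooth locus this section is locally the determinant of the $1$-jets of $s_0,\dots,s_n$. So it is regular, and $G\in|lK_X|$.

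At a smooth point $x\notin\Supp G$ the $s_i$ generate $1$-jets. Hence for any curve $C\ni x$, some member of $|\rho_nK_X|$ passes through $x$ without containing $C$. This gives (1).

For (2), write $cK_X|_T\sim_\bQ M+\Xi$ with $\Xi\geq0$. Take $x\in D$ general. Then $X$ is smooth at $x$, no other component of $G$ contains $x$, the maps $T\to D$ and $\Phi_{|M|}$ are local isomorphisms at $x$, and $x\notin\Supp\Xi$. Let $C\ni x$ be a curve. If $C\not\subset D$, then $C\not\subset\Supp G$, so $lK_X\cdot C\geq\mult_xC$. If $C\subset D$, then its strict transform $C'$ on $T$ satisfies $cK_X\cdot C\geq M\cdot C'\geq\mult_xC$.
\end{proof}

\section{Weil divisors on surfaces of bounded multiplicity}

In the following theorem the singularities need not be rational or log canonical, and neither their number nor their local class groups are bounded.

\begin{theorem}\label{surface}
For every positive integer $\mu$ there are a number $v_0>0$ and a positive integer $\lambda_0$ with the following property. Let $S$ be a normal projective surface with $\mult_PS\leq\mu$ for all $P\in S$, and let $L$ be a nef and big $\bQ$-Cartier Weil divisor with $K_S\cdot L\leq L^2$. Then $L^2\geq v_0$, and $|K_S+\lambda_0L|$ defines a birational map.
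\end{theorem}

As in \cite{Tsu07, HM06, Bir23}, we rescale $L$ to obtain a bounded birational model. We then construct an integral divisor of bounded degree which is orthogonal to every curve contracted on $S$. Its intersection with $L$ is a positive integer, so $L$ cannot be small.

\begin{proof}
Let $\pi\colon T\to S$ be a resolution on which the maximal ideals of the singular points become invertible. We may replace $T$ by any higher model. For each point $P$ with $\dim\pi^{-1}(P)=1$, write $\fm_P\OO_T=\OO_T(-Z_P)$. Then $Z_P$ is an effective integral divisor with support $\pi^{-1}(P)$, and $-Z_P^2=\mult_PS\leq\mu$.

Put $v=\sqrt{L^2}$ and $H=\pi^*L/v$. The classes $H$ and $Z_P$ are pairwise orthogonal and $H^2=1$. So the Hodge index theorem gives
\begin{equation}\label{hodge}
\sum_P(F\cdot Z_P)^2\leq\mu(F\cdot H)^2\qquad\text{for every nef divisor $F$ on $T$.}
\end{equation}

\medskip
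{\bf Step 1}. We reduce to bounding $v$ from below.

A curve $C\subset T$ through a very general point is nef. If it meets some $Z_P$, then $H\cdot C\geq1/\sqrt\mu$ by \eqref{hodge}. Otherwise $L$ is Cartier along $\pi(C)$, and $\pi^*L\cdot C$ is a positive integer. Hence $\pi^*L\cdot C\geq\min\{1,v/\sqrt\mu\}$. By Theorem~\ref{masek},
\begin{equation}\label{bir}
|K_T+\lceil\lambda\pi^*L\rceil|\text{ is birational for every integer }\lambda\geq\frac{4\sqrt\mu}{\min\{1,v\}}.
\end{equation}
So the second assertion follows from the first. From now on we assume $v\leq1$.

\medskip
{\bf Step 2}. We construct a bounded model.

Take $\lambda=\lceil4\sqrt\mu/v\rceil$. After blowing up, the moving part $M$ of the system \eqref{bir} is free, and
\[M\cdot H\leq(K_S+\lambda L)\cdot L/v\leq(1+\lambda)v\leq4\sqrt\mu+2.\]
As $M^2\leq(M\cdot H)^2$, the surfaces $\Phi_{|M|}(T)$ form a bounded family. Resolve this family, using Noetherian induction. We obtain a resolution $Y_0$ of $\Phi_{|M|}(T)$ and a very ample divisor $A_0$ on $Y_0$ such that a bounded multiple of the hyperplane class minus $A_0$ is effective. We may assume that there is a birational morphism $\sigma\colon T\to Y_0$, and we also write $A_0$ for its pullbacks. Then
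\[A_0\cdot H\leq B\]
for an integer $B$ depending only on $\mu$.

Let $Q$ be the set of points, including infinitely near ones, blown up by $\sigma$. For $q\in Q$, let $\cE_q$ and $E_q$ be the total and strict transforms on $T$ of the exceptional curve of $q$. The \emph{depth} of $q$ is one plus the number of its predecessors, that is, of the points to which it is infinitely near. Every real divisor $F$ on $T$ satisfies $F=\sigma^*\sigma_*F-\sum_q(F\cdot\cE_q)\cE_q$. By the Hodge index theorem on $Y_0$,
\begin{equation}\label{squares}
\sum_{q\in Q}(F\cdot\cE_q)^2=(\sigma_*F)^2-F^2\leq(A_0\cdot F)^2-F^2.
\end{equation}
If $q'$ is a predecessor of $q$, then $\cE_{q'}\geq\cE_q$. As $H$ is nef, \eqref{squares} gives
\begin{equation}\label{deep}
0\leq H\cdot\cE_q\leq B/\sqrt{\operatorname{depth}q}.
\end{equation}
Put $b=\mu(B^2+1)$. By \eqref{hodge} and \eqref{squares},
\begin{equation}\label{cycle}
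\sum_{q\in Q}(Z_P\cdot\cE_q)^2\leq b\qquad\text{for every }P.
\end{equation}

Let $\cP$ be the set of points $P$ with $A_0\cdot Z_P>0$, and put $Z=\sum_{P\in\cP}Z_P$. By \eqref{hodge} we have $|\cP|\leq A_0\cdot Z\leq b$. So \eqref{cycle} gives
\begin{equation}\label{marked}
\sum_{q\in Q}|Z\cdot\cE_q|\leq b^2.
\end{equation}
Call $q$ \emph{marked} if $Z\cdot\cE_q\neq0$. There are at most $b^2$ marked points.

\medskip
{\bf Step 3}. We choose an intermediate model.

For an integer $d\geq0$, let $Y\to Y_0$ be the blow-up of the marked points of depth at most $d$ and of their predecessors. Let $\tau\colon T\to Y$ be the induced morphism, and let $C_1,\dots,C_s$ be the components of $Z_Y=\tau_*Z$.

At most $b^2d$ points have been blown up. So, with $\Lambda(d)=2^{b^2d}$, there is a very ample divisor $A$ on $Y$ such that $\Lambda(d)A_0-A$ is effective. Then
\[\tau^*A\cdot H\leq\Lambda(d)B,\qquad A^2\leq\Lambda(d)^2B^2,\qquad A\cdot Z_Y\leq\mu\Lambda(d)^2B^2,\]
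where the last inequality follows from \eqref{hodge}. For fixed $\mu$ and $d$, the pairs $(Y,Z_Y)$ are therefore bounded, and the matrix $(C_i\cdot C_j)$ and the numbers $A_0\cdot C_j$ have only finitely many possibilities. Hence there is an integer $\theta(d)$, depending only on $\mu$ and $d$, such that one of the following holds.
\begin{enumerate}
\item[(a)] The matrix is not negative definite, and there is an integral divisor $R$ with $0\neq R$, $0\leq R\leq\theta(d)Z_Y$, and $R^2\geq0$.
\item[(b)] The matrix is negative definite or empty, and there is an integral divisor $F=\delta A_0+\sum a_iC_i$ with $1\leq\delta\leq\theta(d)$, $0\leq a_i\leq\theta(d)$, and $F\cdot C_j=0$ for all $j$.
\end{enumerate}
In both cases the signs come from the inequalities $C_i\cdot C_j\geq0$ for $i\neq j$.

Fix integers $0=d_0<d_1<\cdots$, depending only on $\mu$, such that
\begin{equation}\label{growth}
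d_{i+1}>d_i+b\qquad\text{and}\qquad\sqrt{d_{i+1}}>2b^2B^2\Lambda(d_i)\theta(d_i).
\end{equation}
For some $i\leq b^2$, no marked point has depth in $(d_i,d_{i+1}]$. Put $d=d_i$ and $d'=d_{i+1}$, and take the model $Y$ attached to $d$. Every marked point blown up by $\tau$ has depth greater than $d'$. Since $H\cdot Z=0$, the inequalities \eqref{deep} and \eqref{marked} give
\begin{equation}\label{small}
H\cdot\tau^*Z_Y\leq b^2B/\sqrt{d'}.
\end{equation}
In case (a), both $\tau^*A$ and $\tau^*R$ lie in the closure of the positive cone. The Hodge index theorem then gives
\[1\leq A\cdot R\leq2(H\cdot\tau^*A)(H\cdot\tau^*R)\leq2b^2B^2\Lambda(d)\theta(d)/\sqrt{d'},\]
contrary to \eqref{growth}. So (b) holds.

\medskip
{\bf Step 4}. We show that $\tau^*F\cdot E=0$ for every $\pi$-exceptional curve $E$.

This is clear if $E$ is $\tau$-exceptional or $\tau(E)$ is some $C_j$. Otherwise $E$ lies over a point $P'\notin\cP$. Then $A_0\cdot E=0$, and it suffices to prove that the curve $\tau(E)$ is disjoint from $Z_Y$.

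Suppose that they meet at a point $q_1$. Since $E$ and $Z$ are disjoint on $T$, the point $q_1$ is blown up by $\tau$. Its depth is at most $d+1\leq d'$, so it is not marked. Thus the image of $Z$ on the blow-up of $Y$ at $q_1$ is the total transform of $Z_Y$. This divisor contains the exceptional curve, and so it meets the image of $E$ at a point $q_2$ over $q_1$.

As $d+b+1\leq d'$, we can repeat this argument. We obtain points $q_1,\dots,q_{b+1}\in Q$, each lying on the image of $E$, with $E_{q_j}\subset\Supp Z$ for all $j$.

Now $Z_{P'}\cdot\cE_{q_j}$ equals the multiplicity at $q_j$ of the image of $Z_{P'}$ minus the coefficient of $E_{q_j}$ in $Z_{P'}$. The multiplicity is positive because $E\leq Z_{P'}$. The coefficient is zero because $E_{q_j}$ lies over a point of $\cP$. Hence $Z_{P'}\cdot\cE_{q_j}\geq1$ for $b+1$ values of $j$, which contradicts \eqref{cycle}.

\medskip
{\bf Step 5}. We conclude.

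The divisor $\pi^*L$ is integral except along $\pi$-exceptional curves. So $\pi^*L\cdot\tau^*F$ is an integer by Step~4, and it is at least $\pi^*L\cdot A_0>0$. By \eqref{small},
\[1\leq\pi^*L\cdot\tau^*F=v\,H\cdot\tau^*F\leq v\,\theta(d)(1+b^2)B.\]
Since $d\in\{d_0,\dots,d_{b^2}\}$, this bounds $v$ from below in terms of $\mu$.
\end{proof}

\section{Multiplicities of divisors on terminal $3$-folds}

In this section we show that a lower bound for the canonical threshold of a divisor bounds its multiplicities, independently of the indices. Hilbert--Samuel multiplicities are denoted by $\mathrm e(\cdot)$.

\begin{proposition}\label{mult}
Let $X$ be a terminal $3$-fold, $D$ a reduced $\bQ$-Cartier divisor, and $J$ a positive integer such that $(X,\frac1JD)$ is canonical. Then $D$ and its normalization have multiplicity at most $8J^2$ at every point.
\end{proposition}

\begin{proof}
Normalization does not increase multiplicities, so it suffices to treat $D$. We work on the analytic germ at a point $P\in D$. By assumption,
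\begin{equation}\label{can}
\ord_E D\leq J\cdot a(E,X)\qquad\text{for every exceptional divisor $E$ over $X$.}
\end{equation}
Let $r$ be the index of $K_X$ at $P$. We use the classification of terminal singularities \cite{Mor85, Rei87}.

\medskip
{\bf Case 1}. $r=1$.

We claim that $\mult_PD\leq2J$. If $X$ is smooth, apply \eqref{can} to the blow-up of $P$. Otherwise $P$ is an isolated cDV point. Take a resolution $\phi\colon Y\to X$, isomorphic outside $P$, with $\fm_P\OO_Y=\OO_Y(-Z)$. Let $H_1,H_2$ be general hyperplane sections through $P$, write $\phi^*H_i=H_i'+Z$, and put $\Gamma=H_1'\cap H_2'$. The curve $\Gamma$ misses the strict transform $D'$ of $D$. Hence by \eqref{can},
\[\mult_PD=(\phi^*D-D')\cdot\Gamma\leq J\,K_{Y/X}\cdot\Gamma.\]
By adjunction, $K_{Y/X}|_{H_1'}=K_{H_1'/H_1}+Z|_{H_1'}$. The surface $H_1$ has a Du Val singularity, whose maximal ideal is invertible on the crepant resolution. So $K_{H_1'/H_1}\cdot\Gamma=0$. Since $Z\cdot\Gamma=\mult_PX=2$, the claim follows.

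\medskip
For $r>1$, let $X^\sharp\to X$ be the index one cover and $D^\sharp$ the preimage of $D$. The pair $(X^\sharp,\frac1JD^\sharp)$ is canonical. The divisor $D^\sharp$ is Cartier by \cite[Lemma~5.1]{Kaw88}, say $D^\sharp=\{f=0\}$ with $f$ semi-invariant. If $R$ denotes its local ring, then
\begin{equation}\label{cover}
r\cdot\mult_PD=\mathrm e(\fm_PR).
\end{equation}

{\bf Case 2}. $1<r\leq4J$.

The ideal $\fm_PR$ contains the $r$-th powers of semi-invariant generators of the maximal ideal of $R$. By Case~1 we get $\mathrm e(\fm_PR)\leq2Jr^2$, and so $\mult_PD\leq2Jr\leq8J^2$.

\medskip
{\bf Case 3}. $r>4J$.

Since $r\geq5$, we may write
\[X=\{xy=g(z^r,u)\}\big/\tfrac1r(a,-a,1,0),\qquad 0<a<r,\quad\gcd(a,r)=1.\]
We claim that, in suitable coordinates of this form, $f(0,0,z,0)$ has order $j\leq J$.

Suppose first that $g$ contains the monomial $u$. Then $X=\bC^3/\frac1r(a,-a,1)$. The Kawamata blow-up \cite{Kaw96}, with weights $\frac1r(a,r-a,1)$, has discrepancy $\frac1r$. By \eqref{can}, $f$ has weighted order $j/r$ with $j\leq J$. After an equivariant substitution $x\mapsto x+\xi z^a$, $y\mapsto y+\eta z^{r-a}$ with $\xi,\eta$ general, $f$ contains the monomial $z^j$. Putting $u=xy$ and $g=u$ proves the claim in this case.

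Suppose next that $g$ does not contain $u$. Give $z$ and $u$ the weights $\frac2r$ and $1$. Then $g$ has integral weighted order $k\geq2$, with initial part $g_k$. Choose $\alpha\in[\frac12,\frac32)$ with $\alpha\equiv\frac{2a}r\pmod{\mathbb Z}$, and take the weighted blow-up with weights
\[(\alpha,\ k-\alpha,\ \tfrac2r,\ 1)\]
on $(x,y,z,u)$, cf.\ \cite{Hay99}. This lattice vector is primitive, because the invariant function $u$ has weight $1$. The exceptional divisor $\{xy=g_k\}$ is reduced and irreducible, and its discrepancy is $(k+\frac2r+1)-k-1=\frac2r$. By \eqref{can}, $f$ contains a monomial of weight at most $\frac{2J}r<\frac12$. As $x,y,u$ have weights at least $\frac12$, this monomial is $z^j$ with $j\leq J$. The claim is proved.

In the ring $\bC\{y,z\}/(f(y,y,z,0))$ we now have $z^j\in(y)$. Since $r>2j$, this gives $g(z^r,0)\in(zy^2)$, so $y^2-g(z^r,0)$ is $y^2$ times a unit. Therefore $R/(u,x-y)$ has length $2j$. The functions $u,x^r,y^r$ lie in $\fm_P$, and hence
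\[\mathrm e(\fm_PR)\leq\mathrm e\bigl((x^r,y^r)R/(u)\bigr)=r\cdot\mathrm e\bigl((x,y)R/(u)\bigr)\leq2jr.\]
By \eqref{cover}, $\mult_PD\leq2J$.
\end{proof}

\section{Restriction of the canonical divisor to a surface}

In this section, $X$ is a $3$-dimensional canonical model and $D\subset X$ is a prime divisor. We fix a resolution $W\to X$ on which the strict transform $D_W$ is smooth. For $0\leq s<1$, the pair $(W,sD_W)$ is terminal and $K_W+sD_W$ is big, so it has a minimal model and a log canonical model by \cite{BCHM}.

\begin{lemma}\label{survive}
The divisor $D_W$ is not contracted on the log canonical model of $(W,\frac1{14}D_W)$.
\end{lemma}

\begin{proof}
Recall that $D_W$ is contracted on the log canonical model of $(W,sD_W)$ if and only if it lies in the augmented base locus $\mathbf B_+(K_W+sD_W)$. This condition is closed in $s$ by \cite[\S1]{ELMNP}, and it fails for $s=0$. If the lemma is false, there is a least $s_0\in(0,\frac1{14}]$ for which it holds.

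Let $X'$ be the log canonical model of $(W,s_0D_W)$. The boundary is contracted, so $X'$ is $\bQ$-Gorenstein. On a common resolution with morphisms $w$ to $W$ and $q$ to $X'$, we have
\[w^*(K_W+s_0D_W)=q^*K_{X'}+N\]
with $N\geq0$ and $q$-exceptional. The coefficient of $D_W$ in $N$ is the asymptotic order of vanishing of $K_W+s_0D_W$ along $D_W$. This order is zero for $s<s_0$ and is continuous on the big cone \cite[Theorem~A]{ELMNP}, so it is zero at $s_0$.

Thus $a(D_W,X')=-s_0$, while $a(E,X')\geq a(E,W,s_0D_W)\geq0$ for every other divisor $E$. As $0<s_0<\frac1{13}$, this contradicts Theorem~\ref{gap}.
\end{proof}

\begin{proposition}\label{restrict}
There is a universal constant $c$ with the following property. If $D$ is a component of a member of $|229K_X|$, then on some resolution $T\to D$ there is a base point free divisor $M$ with $\Phi_{|M|}$ birational and $cK_X|_T\geq_\bQ M$.
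\end{proposition}

\begin{proof}
Run a minimal model program for $(W,\frac1{14}D_W)$, and let $(X_1,\frac1{14}D_1)$ be the result. By Lemma~\ref{survive}, $D_W$ is not contracted, so this pair is $\bQ$-factorial and terminal. By the same lemma, the semiample divisor
\[A=14K_{X_1}+D_1\]
is big on $D_1$. Let $\nu\colon S\to D_1$ be the normalization. By Proposition~\ref{mult}, all multiplicities of $S$ are at most $8\cdot14^2$. Since $X_1$ has isolated singularities, $L=\nu^*A$ is a nef and big $\bQ$-Cartier Weil divisor.

Adjunction on the smooth locus of $X_1$ gives $\nu^*(K_{X_1}+D_1)\sim K_S+\mathfrak C$, where $\mathfrak C\geq0$ is the conductor. As $K_X$ is ample, some pluricanonical form does not vanish along $D$, so $\nu^*K_{X_1}\geq_\bQ0$. Hence
\[L-K_S\sim13\nu^*K_{X_1}+\mathfrak C\geq_\bQ0.\]
By Theorem~\ref{surface}, $|K_S+\lambda_0L|$ is birational for a universal $\lambda_0$. Let $\pi\colon T\to S$ be a resolution on which the moving part $|M|$ of this system is free. For general $M$, the divisor $(\lambda_0+1)L$ is $\bQ$-linearly equivalent to an effective divisor containing $\pi_*M$. Pulling back gives
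\begin{equation}\label{LM}
(\lambda_0+1)\pi^*L\geq_\bQ M.
\end{equation}

It remains to compare $L$ with $K_X$. Take a smooth model $w\colon V\to W$ with morphisms $p\colon V\to X$ and $q\colon V\to X_1$. We may assume that $T$ maps to the strict transform $D_V$ of $D$. Write
\[w^*(14K_W+D_W)\sim_\bQ A'+N,\]
where $A'\sim_\bQ q^*A$ is a general effective $\bQ$-divisor and $N\geq0$ is $q$-exceptional. No component of $A'$ is $p$-exceptional, and $D_V$ is not a component of $A'+N$.

By assumption $229K_X\sim kD+R$ with $k\geq1$, $R\geq0$, and $D\not\subset\Supp R$. Therefore
\[\Bigl(14+\frac{229}k\Bigr)K_X\sim_\bQ p_*A'+p_*N+\frac1kR.\]
Add a general effective $\bQ$-divisor equivalent to $(229-\frac{229}k)K_X$. We obtain $\Theta\sim_\bQ243K_X$ with $\Theta\geq p_*A'$ and $D\not\subset\Supp\Theta$. Then $p^*\Theta-A'$ is effective and does not contain $D_V$. Restricting to $T$ gives $243K_X|_T\geq_\bQ\pi^*L$. By \eqref{LM}, we can take $c=243(\lambda_0+1)$.
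\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{main}}
Let $G\in|229K_X|$ be the divisor of Lemma~\ref{jacobian}. Put $\epsilon_0=1/\max\{229,c\}$ with $c$ as in Proposition~\ref{restrict}. These two results give $\epsilon(K_X;x)\geq\epsilon_0$ at all smooth points outside $G$, and on a dense open subset of each component of $G$. The remaining points lie in a closed subset of dimension at most $1$, and we let $U$ be its complement. This proves (1). By Lemma~\ref{veryample}, (2) holds with any integer $m_0>6/\epsilon_0+1$. The last assertions follow because every prime divisor meets $U$. \qed

\subsection{Proof of Theorem~\ref{main2}}
We first study curves of small degree.

\begin{lemma}\label{rational}
Let $X$ be a $3$-dimensional canonical model and put $l=2m_0+2$. There are only finitely many curves $C\subset X$ with $lK_X\cdot C<1$, and they are rational.
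\end{lemma}

\begin{proof}
The divisor $K_X$ is Cartier at a general point $y\in C$. As $m_0K_X\cdot C<1$, every member of $|m_0K_X|$ through $y$ contains $C$. By Theorem~\ref{main}, these members have at most one common point in $U$. So $C$ is a component of $X\setminus U$, which proves finiteness.

It also follows that the base locus of these members has dimension $1$. At the generic point of $C$, the log canonical threshold of their base ideal is at most $2$, and $C$ is the only non-klt center there. Take general members and apply the usual tie-breaking. We obtain an effective $\Delta\sim_\bQ tK_X$ with $t<l-1$ such that, near the generic point of $C$, the pair $(X,\Delta)$ is lc with a unique non-klt place $E$, whose center is $C$.

Let $p\colon W\to X$ be a log resolution and put $N=p^*((l-1)K_X-\Delta)$. The coefficient of $E$ in $N$ is an integer. Relative Kawamata--Viehweg vanishing gives an exact sequence
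\[0\to p_*\OO_W(K_W+\lceil N\rceil)\to p_*\OO_W(K_W+E+\lceil N\rceil)\to p_*\OO_E(K_E+\lceil N\rceil|_E)\to0.\]
The first two terms are subsheaves of $\OO_X(lK_X)$. At the generic point of $C$ they are $\mathcal I_C(lK_X)$ and $\OO_X(lK_X)$. So if $\phi\colon E\to\widetilde C$ is the induced map to the normalization of $C$, then
\[\mathcal G=\phi_*\OO_E(K_E+\lceil N\rceil|_E)\]
is a line bundle. Local generators of $\mathcal G$ lift to sections of $\OO_X(lK_X)$. Hence $\mathcal G^{\otimes i}$ embeds in the pullback of $\OO_X(ilK_X)$ whenever $ilK_X$ is Cartier, and so $\deg\mathcal G\leq lK_X\cdot C<1$.

On the other hand, $\lceil N\rceil|_E$ is $\bQ$-linearly equivalent to the pullback of an ample $\bQ$-divisor on $\widetilde C$ plus a simple normal crossing boundary with coefficients less than $1$. By Koll\'ar's vanishing theorem \cite[Chapter~10]{Kol95}, $H^1(\widetilde C,\mathcal G\otimes\alpha)=0$ for all $\alpha\in\operatorname{Pic}^0(\widetilde C)$. By Serre duality this forces $\deg\mathcal G\geq2g(\widetilde C)-1$. Therefore $g(\widetilde C)=0$.
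\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\eta=\min\{\epsilon_0,1/(2m_0+2)\}$, and let $\Sigma$ be the union of the curves $C$ with $K_X\cdot C<\eta$. By Lemma~\ref{rational}, it is a finite union of rational curves. Each of them contains a non-Gorenstein point, since $0<K_X\cdot C<1$.

By Theorem~\ref{main} and the definition of $\Sigma$, every subvariety $Z\not\subset\Sigma$ of dimension $k>0$ satisfies $K_X^k\cdot Z\geq\eta^k$. Fix an integer $m_2>12/\eta+2$. For $m\geq m_2$, apply Theorem~\ref{AS} to $(mr-2)K_X$ and then Lemma~\ref{nadel} to $mrK_X$. It follows that $|mrK_X|$ is base point free and separates points on $U_r$.

To separate tangent vectors at $x\in U_r$, let $\mathfrak a$ be the base ideal of the members of $|m_2rK_X|$ through $x$. Its zero locus meets $U_r$ only at $x$. Take five general such members $A_i$ and put $\Delta=\frac45\sum A_i$. By Skoda's theorem, which holds on normal $\bQ$-Gorenstein varieties \cite[\S9.6]{Laz04}, we have on $U_r$
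\[\mathcal J(X,\Delta)=\mathcal J(X,\mathfrak a^4)\subset\mathfrak a^2\subset\fm_x^2,\]
and this multiplier ideal is trivial on $U_r\setminus\{x\}$. By Lemma~\ref{nadel}, the sections of $mrK_X$ generate $1$-jets at $x$ for all $m\geq m_1:=4m_2+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
Let $G\in|lK_X|$ be as in Lemma~\ref{jacobian}, and let $D$ be a component of $G$ which is not uniruled. By Lemma~\ref{veryample}, it suffices to verify the hypothesis of Lemma~\ref{jacobian}(2) with $c$ depending only on $n$.

Let $Y\to X$ be a crepant $\bQ$-factorial terminal model, and let $S$ be the normalization of the strict transform of $D$. As $Y$ is smooth in codimension $2$, $L=K_Y|_S$ is a nef and big $\bQ$-Cartier Weil divisor. Let $k\geq1$ be the coefficient of $D$ in $G$, and apply adjunction to the pullback of $K_X+\frac1kG$. After adding an effective multiple of $L$, we get
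\[K_S+\Delta\sim_\bQ(l+1)L\qquad\text{with }\Delta\geq0.\]

Take a log resolution of $S$, with one half of the reduced exceptional divisor as boundary, and run a minimal model program over $S$ \cite{BCHM}. We obtain a $\bQ$-factorial $\frac12$-lc variety $\pi\colon T\to S$, with reduced exceptional divisor $E$, such that $K_T+\frac12E$ is $\pi$-nef. Write $K_T+\Delta_T=\pi^*(K_S+\Delta)$. The negativity lemma gives $\Delta_T\geq\frac12E$.

Since $T$ is not uniruled, $K_T$ is pseudo-effective \cite{BDPP}. Put $N=4(l+1)\pi^*L$, so that $N\sim_\bQ4(K_T+\Delta_T)$. Then $N-K_T$ and $N-2E$ are pseudo-effective. In the decomposition
\[N=(\lfloor N\rfloor-E)+(\{N\}+E),\]
the first term is integral and at least $N-2E$, and the non-zero coefficients of the second term are at least $1$. By Theorem~\ref{birkar}, $|\lfloor m'N\rfloor|$ is birational for some $m'$ depending only on $n$. Its moving part on a resolution is the required $M$, with $c=4(l+1)m'$. \qed

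\subsection{Examples}
The following examples show that the codimension in Theorem~\ref{main} is optimal (compare \cite{LXie23}). They also show that, in contrast with the behavior at the generic point, a large volume does not allow one to take $m_0=5$.

\begin{example}\label{example}
Let $\bC^*$ act on $\bC^4$ with weights
\[(r,\ r+1,\ -1,\ -2r-1)\qquad\text{or}\qquad(3,\ 4,\ 5,\ -13).\]
Remove the locus where all coordinates of positive weight vanish, and let $V$ be the quotient. Its singular points have types $\frac1r(1,-1,-1)$ and $\frac1{r+1}(1,-1,-1)$ in the first case, and $\frac13(1,2,2)$, $\frac14(1,3,3)$, and $\frac15(2,3,4)$ in the second. So $V$ is terminal.

The morphism $V\to V_0$ to the affine quotient contracts $\Gamma=\bP(r,r+1)$, respectively $\Gamma=\bP(3,4,5)$, to a point $o$. The divisor $K_V=\OO(1)$ is relatively ample. Choose a projective compactification $\overline V_0$ which is smooth outside $o$, and let $\overline V\to\overline V_0$ be the corresponding modification.

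Let $X\to\overline V$ be the double cover branched along the pullback of a general member of $|2H|$, where $H$ is sufficiently ample on $\overline V_0$. Then $X$ is terminal, $K_X$ is ample, and $K_X^3$ is as large as we wish. Moreover, $X$ contains a copy of an analytic neighborhood of $\Gamma$. So sections of $mK_X$ restrict on $\Gamma$ to weighted homogeneous polynomials of degree $m$.

In the first case, the curve $\Gamma$ lies in the base locus of $|mK_X|$ for all $0<m<r$. In the second case, the surface $\Gamma$ is a fixed component of $|2K_X|$, and $|11K_X|$ restricts to at most a pencil on it. Hence $m_0\geq12$, even for $3$-folds of arbitrarily large volume.
\end{example}

\end{document}
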